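\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem}
\newtheorem*{restatedlemma}{Lemma}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tdD}{\mathrm{td}_D}
\newcommand{\tdP}{\mathrm{td}_P}
\newcommand{\tdI}{\mathrm{td}_I}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sys}{\mathcal{S}}

\begin{document}

\title{Linear and Polynomial Diameter Bounds\\ for Polyhedra of Bounded Treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
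  We prove that a pointed polyhedron $\{x\in\R^n : Ax=b,\ l\le x\le u\}$
  has combinatorial diameter at most $f(h)\cdot n$ if $A$ has dual
  treedepth $h$, and at most $(2n)^{O(h^3)}$ if $A$ has incidence treedepth
  $h$. The entries of $A$, $b$, $l$ and $u$ are arbitrary real numbers, and
  the bounds do not depend on them.

  Bounded treedepth is the common generalization of the usual block
  structures of linear programming. Hence the polynomial Hirsch conjecture
  holds for two-stage, multi-stage and $4$-block programs, and the linear
  Hirsch conjecture holds for $n$-fold and tree-fold programs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ever since the simplex method was introduced, it has been asked how many
edges one needs to walk between two vertices of a polyhedron. The largest
such distance is the \emph{diameter} of the polyhedron. Hirsch conjectured
in 1957 that a $d$-dimensional polytope with $m$ facets has diameter at most
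$m-d$. Santos~\cite{Santos} refuted this, but it is still unknown whether
the diameter is bounded by a polynomial in $m$, which is the
\emph{polynomial Hirsch conjecture}. The recent strongly polynomial
algorithms for linear programming (see~\cite{LiTangFang}) do not walk along
edges and leave the question open.

Large linear programs often consist of many small blocks, tied together by a
few linking constraints or linking variables, and the blocks may be built
in the same way in turn. Examples are $n$-fold and tree-fold programs,
two-stage and multi-stage stochastic programs, and $4$-block programs. For
fixed block sizes and a fixed number of levels, all of these have constraint
matrices of bounded \emph{treedepth}. This parameter has a rich algorithmic
theory~\cite{Cslovjecsek,Eiben,EHKKLO}. It is therefore natural to ask what
it says about the diameter. Does block structure alone, with no assumption
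on the coefficients, force short paths?

The known bounds say little here, see Table~\ref{tab:bounds}. The general
ones are quasi-polynomial, or exponential in the dimension. The polynomial
bounds of~\cite{Bonifas,DadushHahnle,DyerFrieze} depend on subdeterminants
or related condition numbers, which a single block can make arbitrarily bad.
If there are only linking constraints, one can count edge directions, but
the degree of the resulting polynomial is exponential in the treedepth.

\begin{table}[ht]
  \centering
  \begin{tabular}{|c|c|c|}
    \hline
    Reference & Assumption & Diameter\\ \hline
    Larman~\cite{Larman} & none & $2^{O(d)}m$\\
    Kalai \& Kleitman~\cite{KK}; \cite{LiuGeYe,Sukegawa,Todd}
      & none & $m^{O(\log d)}$\\
    Bonifas et al.~\cite{Bonifas}; \cite{DadushHahnle}
      & integral, subdeterminants $\le\Delta$ & $(d\Delta)^{O(1)}$\\
    Counting edge directions, cf.~\cite{Blanchard}
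      & dual treedepth $h$ & $n^{2^{O(h)}}$\\
    This paper & dual treedepth $h$ & $f(h)\cdot n$\\
    This paper & primal treedepth $h$ & $(2n)^{O(h)}$\\
    This paper & incidence treedepth $h$ & $(2n)^{O(h^3)}$\\ \hline
  \end{tabular}
  \caption{Diameter bounds for a polyhedron of dimension $d$ with $m$
    facets, described by a matrix with $n$ columns.}
  \label{tab:bounds}
\end{table}

We answer the question for all three standard variants of treedepth.
Throughout,
\[
  P=\{x\in\R^n : Ax=b,\ l\le x\le u\}
\]
is a polyhedron with at least one vertex, the bounds $l_j,u_j$ may be
infinite, and $h\ge1$. For vertices $p,q$ we write $\dist(p,q)$ for their
distance in the graph of $P$, and $H(p,q)$ for the number of coordinates in
which they differ. Our first theorem determines every distance up to a
constant factor.

\begin{theorem}\label{thm:linear}
  There is a function $f(h)=2^{O(h^4\log^2(2h))}$ such that, if $A$ has dual
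  treedepth at most $h$, then all vertices $p,q$ of $P$ satisfy
  \[
    2^{-h}\,H(p,q)\ \le\ \dist(p,q)\ \le\ f(h)\,H(p,q).
  \]
  In particular, the diameter of $P$ is at most $f(h)\cdot n$.
\end{theorem}

The linear dependence on $n$ is optimal, as the cube shows. Our second
theorem allows linking constraints and linking variables to be nested in any
order.

\begin{theorem}\label{thm:poly}
  If $A$ has incidence treedepth at most $h$, then $P$ has diameter at most
  $(2n)^{O(h^3)}$. If $A$ has primal treedepth at most $h$, then $P$ has
  diameter at most $(2n)^{O(h)}$.
\end{theorem}

These theorems settle special cases. They do not resolve the polynomial
Hirsch conjecture in general, nor for matrices of bounded treewidth.

\paragraph{Related results and techniques.}
The closest work on diameters is that of Borgwardt, Grewe and
Lee~\cite{BGL1,BGL2}. They bound the diameter of series connections,
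parallel connections and $2$-sums of two polyhedra in terms of the diameters
of the parts. We have to combine arbitrarily many parts, through several
linking rows and columns, and at several levels.

If steps may follow circuits through the interior of the polyhedron, then a
polynomial bound holds in general, by a theorem of Natura~\cite{Natura}. See
Onn~\cite{Onn} for circuit and Graver walks, also under bounded treedepth.
Such walks do not give edge paths. Our walks also leave the graph at first,
but they stay in faces of very restricted form, and this lets us convert
them.

Theorem~\ref{thm:linear} rests on a variant of the Steinitz rearrangement
lemma~\cite{Steinitz}. The proof of that lemma by Grinberg and
Sevastyanov~\cite{GS} moves through points of a cube that have few
fractional coordinates. Eisenbrand and Weismantel~\cite{EW} applied the
lemma to integer programming, and it has since been used for tree-fold
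matrices~\cite{EHKKLO}. We need a sequence of such points that is moreover
\emph{monotone} in every coordinate. The base case of
Theorem~\ref{thm:poly} uses the parametric simplex method of Gass and
Saaty~\cite{GassSaaty}, and dualizes the linking rows, as is usual for block
structures~\cite{Cslovjecsek}. The final paths are not themselves
parametric paths; for general polytopes these can all be exponentially
long~\cite{BlackXue}.

\paragraph{Overview of the paper.}
Section~\ref{sec:outline} explains the ideas informally, and
Section~\ref{sec:conclusions} lists consequences and open problems. The
proofs of Theorems~\ref{thm:linear} and~\ref{thm:poly} are in
Sections~\ref{sec:linear} and~\ref{sec:poly}. The first of them uses the
monotone Steinitz lemma, which is proved in Section~\ref{sec:steinitz}.

\paragraph{Notation.}
Logarithms are binary. We assume that $A$ has no zero row.

\begin{definition}
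  An \emph{elimination forest} of a graph is a rooted forest on its vertex
  set in which every edge of the graph joins a vertex to one of its
  ancestors. The \emph{treedepth} of the graph is the least $h$ for which
  there is such a forest with at most $h$ vertices on every root-to-leaf
  path. A matrix $A$ defines three graphs.
  \begin{itemize}
  \item The \emph{dual graph} joins two rows if some column is nonzero in
    both.
  \item The \emph{primal graph} joins two columns if some row is nonzero in
    both.
  \item The \emph{incidence graph} joins row $i$ to column $j$ if
    $A_{ij}\neq0$.
  \end{itemize}
  Their treedepths are denoted by $\tdD(A)$, $\tdP(A)$ and $\tdI(A)$.
\end{definition}

We have $\tdI(A)\le\min(\tdD(A),\tdP(A))+1$. Adding slack columns raises
each parameter by at most one, so the theorems apply to systems of
inequalities as well.

A \emph{circuit} of $A$ is a nonzero vector of $\ker A$ with inclusion-wise
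minimal support. For any set $S$ of columns, the vectors of $\ker A$
supported in $S$ form a space spanned by circuits. Its dimension is the
\emph{nullity} of $S$. For $x\in P$ let $N(x)=\{j: l_j<x_j<u_j\}$. The
directions of the smallest face containing $x$ are the vectors of $\ker A$
supported in $N(x)$. So $x$ is a vertex exactly when $N(x)$ has nullity
zero, and edges are parallel to circuits. The \emph{loose columns} of a pair
$x,x'$ are the elements of $N(\frac12(x+x'))$. Their nullity is the
dimension of the smallest face containing both points. We use the following
two facts.

\begin{lemma}\label{lem:chain}
  Let $p=x^0,x^1,\dots,x^T=q$ be points of $P$, where $p$ and $q$ are
  vertices. If each pair $x^{i-1},x^i$ lies in a face of diameter at most
  $D$, then $\dist(p,q)\le TD$.
\end{lemma}
\begin{proof}
  Consecutive faces intersect. Their intersection is a nonempty face of a
  pointed polyhedron, so it contains a vertex.
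\end{proof}

\begin{proposition}[Kalai and Kleitman~\cite{KK}]\label{prop:kk}
  A pointed polyhedron of dimension $d\ge1$ with $m$ facets has diameter at
  most $m^{\log d+2}$.
\end{proposition}

\section{Proof outline}\label{sec:outline}

Both proofs start from the straight segment between the two vertices and
deform it, guided by an elimination forest, until
Lemma~\ref{lem:chain} applies.

\subsection{The $n^{2^{O(h)}}$ bound from edge directions}

If $\tdD(A)\le h$, then every circuit has at most $2^h$ nonzero entries
(Lemma~\ref{lem:circuits}). So $P$ has at most $n^{2^h}$ edge directions, and
a parametric simplex path uses each of them at most once. This bound is
wasteful, since only $n$ coordinates have to change. We would like each of
them to change in only a bounded number of steps, on average.

\subsection{One level of linking constraints}

Suppose that $A$ consists of $m$ blocks and $s$ linking rows. Let block $i$
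move a fraction $\alpha_i$ of the way from $p$ to $q$. This preserves the
block's own rows, and it changes the linking rows by $\alpha_iv_i$ for some
$v_i\in\R^s$. The vectors $v_i$ sum to zero. So we must go from
$\alpha=\mathbf 0$ to $\alpha=\mathbf 1$ while keeping
$\sum_i\alpha_iv_i=0$. If only few $\alpha_i$ are fractional at any time,
then all other blocks agree with $p$ or with $q$. When the blocks are small,
we are then in a face of small dimension.

For $s=1$ this is easy: advance one positive and one negative number at a
time. For larger $s$, the argument of Grinberg and Sevastyanov keeps the
number of fractional coordinates small, but it may move a coordinate back
and forth many times. This is too expensive when the block is large, since
each passage costs as much as the size of the block. The next lemma avoids
the problem. Say that an index $i$ is \emph{involved} in a step from
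$\alpha$ to $\alpha'\ge\alpha$ if $\alpha_i<1$ and $\alpha'_i>0$.

\begin{lemma}[Monotone Steinitz lemma]\label{lem:steinitz}
  For $s\ge1$ let $\varphi(s)=131\,s^2(16s^2)^{2s}$. If
  $v_1,\dots,v_m\in\R^s$ sum to zero, then there are points
  $\mathbf 0=\alpha^0\le\alpha^1\le\dots\le\alpha^T=\mathbf 1$ of $[0,1]^m$,
  with $T\le m$, such that $\sum_i\alpha^r_iv_i=0$ for every $r$ and at most
  $\varphi(s)$ indices are involved in each step.
\end{lemma}

To prove it, we advance greedily until many coordinates are fractional. We
then choose a basis in which the remaining vectors have bounded total length
and point in all directions. In this basis most of the fractional vectors
are short, and a batch of them can be finished at the price of opening at
most one new vector in each of a bounded number of narrow cones. The basis
is chosen afresh for every batch, so no condition number enters.

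\subsection{The $f(h)\cdot n$ bound}

We apply Lemma~\ref{lem:steinitz} at every node of the elimination forest.
By monotonicity, each child runs through its own schedule exactly once.
Hence the numbers of steps at different nodes add up, and only the numbers
of simultaneously involved nodes multiply. We obtain $O(hn)$ steps, each
within a face whose dimension is bounded in terms of $h$. Since circuits are
small, these faces also have boundedly many facets.

\subsection{Linking variables and the $(2n)^{O(h^3)}$ bound}

When a linking variable moves, all blocks may have to move with it, so no
block can wait at $p$ or $q$. We therefore introduce a common time $t$. We
force the linking variable, or the contribution of each block to the linking
rows, to depend linearly on $t$. The blocks become independent, and we find
a walk for each of them recursively. If time never runs backwards in these
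walks, we can merge them, and their lengths add up.

We then drop the artificial equations. Each step of the merged walk lies in
a face with a single level of blocks, each of dimension $O(h)$. Such a face
can be crossed by $(2n)^{O(h^2)}$ parametric pivots. The important point is
that this factor depends on $n$, and not on the length of the walk built so
far. So the exponents of the $h$ levels add up.

\section{Conclusions}\label{sec:conclusions}

We have shown that bounded treedepth of the constraint matrix implies
polynomial diameter, and that bounded dual treedepth implies linear
diameter, whatever the coefficients are.

\subsection{Consequences and corollaries}

Theorem~\ref{thm:linear} applies to $n$-fold and tree-fold programs with
blocks of fixed size. The blocks need not be equal. For example, generalized
multicommodity flows in a fixed network form a polyhedron whose diameter is
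linear in the number of commodities, for arbitrary gains and capacities.
Theorem~\ref{thm:poly} covers stochastic programs with a fixed number of
stages and of variables per stage, and also $4$-block programs. This
contrasts with integer programming, which is NP-hard for bounded incidence
treedepth and bounded coefficients~\cite{Eiben}.

The assumption of Theorem~\ref{thm:linear} can be put in a form that is
invariant under row operations. By results of Kardo\v{s} et
al.~\cite{Kardos} and Chan et al.~\cite{Chan}, if all circuits of a matrix
have at most $c$ nonzero entries, then the matrix is row-equivalent to one
whose dual treedepth is bounded by a function of $c$. Row operations do not
change $P$, and we obtain the following.

\begin{corollary}
  There is a function $f'$ such that, if every circuit of $A$ has at most
  $c$ nonzero entries, then $P$ has diameter at most $f'(c)\cdot\dim P$.
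\end{corollary}

Here we also used that $H(p,q)\le c\dim P$, because the directions of $P$
are spanned by $\dim P$ circuits.

\subsection{Improvements and open problems}

The main remaining case is bounded treewidth, which includes banded and
staircase matrices. Their treedepth can be logarithmic in $n$, and then our
bounds are no better than Proposition~\ref{prop:kk}. A bound of the form
$2^{O(h)}n^{O(1)}$ for incidence treedepth $h$ would settle this case. We do
not even know whether the degree in Theorem~\ref{thm:poly} can be made
independent of $h$.

Our paths need not be monotone with respect to an objective function. Is the
monotone diameter linear for bounded dual treedepth? Finally, can
$\varphi(s)$ in Lemma~\ref{lem:steinitz} be replaced by a polynomial?

\section{An $f(h)\cdot n$ bound for dual treedepth}\label{sec:linear}

\begin{restated}[Theorem~\ref{thm:linear}, restated]
  If $\tdD(A)\le h$, then
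  $2^{-h}H(p,q)\le\dist(p,q)\le 2^{O(h^4\log^2(2h))}H(p,q)$ for all
  vertices $p,q$ of $P$.
\end{restated}

Fix distinct vertices $p,q$, and let $g=q-p\in\ker A$. Put
$\varphi=\varphi(h)$ and $\Phi=1+\varphi+\dots+\varphi^{h+1}$.

\subsection{The decomposition tree}

Take an elimination forest of the dual graph of depth at most $h$, and make
its roots the children of a new root. The nonzero rows of a column form a
clique of the dual graph, so they lie on one root-to-leaf path. Attach the
column as a leaf below the deepest of these rows. Attach zero columns to the
new root. Call the resulting tree $\T$.

For a node $v$ of $\T$, let $J_v$ be the set of columns in its subtree. By
construction,
\begin{equation}\label{eq:rows}
  \text{all nonzero entries of a row $v$ lie in columns of $J_v$.}
\end{equation}
Let $g_v$ agree with $g$ on $J_v$ and be zero elsewhere, and put $a_v=Ag_v$.
Then
\begin{equation}\label{eq:support}
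  \text{$a_v$ is supported on the rows that are proper ancestors of $v$.}
\end{equation}
Indeed, by~\eqref{eq:rows}, a row in the subtree of $v$ takes the same value
on $g_v$ as on $g$, namely zero. A row incomparable with $v$ has no nonzero
entry in $J_v$.

Call $v$ \emph{relevant} if $g_v\ne0$. There are at most $(h+1)H(p,q)+1$
relevant nodes.

\subsection{A monotone walk with few busy nodes}

We consider sequences of vectors $y$ in which every coordinate $y_j$ moves
monotonically from $0$ to $g_j$. In a step from $y$ to $y'$, a node $w$ is
\emph{idle} if $y'=0$ on $J_w$ or $y=g$ on $J_w$. Otherwise it is
\emph{busy}. Descendants of idle nodes are idle, and irrelevant nodes are
always idle.

\begin{lemma}\label{lem:schedule}
  Let $v$ be a relevant node whose subtree has height $e$ and contains $n_v$
  relevant nodes. There is a sequence
  $(0,0)=(y^0,\lambda^0),\dots,(y^T,\lambda^T)=(g_v,1)$ in $\R^n\times\R$,
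  monotone in every coordinate, such that
  \begin{enumerate}[(i)]
  \item $Ay^r=\lambda^ra_v$ for all $r$;
  \item $T\le 2n_v-1$;
  \item in every step, at most $1+\varphi+\dots+\varphi^e$ nodes of the
    subtree of $v$ are busy.
  \end{enumerate}
\end{lemma}

We call such a sequence a \emph{schedule} for $v$. We regard it as a
polygonal curve, and~(i) then holds along the whole curve.

\begin{proof}
  We use induction on $e$. For a leaf, a single step suffices. Otherwise let
  $C$ be the set of relevant children of $v$, and take a schedule for each
  $c\in C$. The vectors $a_c$ for $c\in C$, together with $-a_v$, sum to
  zero. By~\eqref{eq:support} they are supported on the at most $h$ rows of
  the path from the root to $v$. Lemma~\ref{lem:steinitz} gives a monotone
  sequence in $[0,1]^{C\cup\{v\}}$, which we call the \emph{master
  sequence}. It has at most $|C|+1$ steps, and
  \[
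    \sum_{c\in C}\alpha_ca_c=\alpha_va_v
  \]
  holds along it.

  We maintain a point $\beta$ on the master curve and, for every $c\in C$,
  a point $(y_c,\lambda_c)$ on the schedule of $c$ with
  $\lambda_c=\beta_c$. The current point of the new schedule is
  $(\sum_cy_c,\beta_v)$. It satisfies~(i), because
  $A\sum_cy_c=\sum_c\beta_ca_c=\beta_va_v$. Initially all these points are
  zero. A master step from $\alpha$ to $\alpha'$ is carried out by repeating
  the first applicable rule below, until neither applies.
  \begin{enumerate}[(1)]
  \item If an involved child is at a breakpoint of its schedule, and its
    next step keeps $\lambda_c$ constant, perform that step.
  \item If $\beta\ne\alpha'$, move $\beta$ towards $\alpha'$, and let every
    child with $\alpha_c<\alpha'_c$ follow its schedule so that
    $\lambda_c=\beta_c$. Stop when $\beta=\alpha'$ or one of these children
    reaches its next breakpoint.
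  \end{enumerate}
  Rule~(2) is well defined. Each moving child is involved and has
  $\lambda_c<1$. Since rule~(1) does not apply, it is at the start or in the
  interior of a step on which $\lambda_c$ increases.

  Each application of a rule is one step of the new schedule. It completes a
  step of a child, or it brings $\beta$ to $\alpha'$. Hence
  \[
    T\le |C|+1+\sum_{c\in C}(2n_c-1)=2n_v-1 .
  \]

  When $\beta_c$ reaches $1$, rule~(1) takes the child $c$ to the end of its
  schedule before the master step is over. So the new schedule ends at
  $(g_v,1)$. Moreover, a child that is not involved in the current master
  step is either at the end of its schedule or has not yet started it, and
  so its whole subtree is idle. There are at most $\varphi$ involved
  children. During one application of a rule, each of them stays within a
  single step of its own schedule, and a node that is idle in that step is
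  idle in any part of it. So at most
  $1+\varphi(1+\dots+\varphi^{e-1})$ nodes are busy.
\end{proof}

The root of $\T$ has height at most $h+1$, and its vector $a_v$ equals
$Ag=0$. Its schedule thus gives points $x^r=p+y^r$ that satisfy $Ax^r=b$ and
lie coordinatewise between $p$ and $q$. These points belong to $P$. They
lead from $p$ to $q$ in $T\le2(h+1)H(p,q)+1$ steps, and at most $\Phi$ nodes
are busy in each step.

\subsection{The faces along the walk}

\begin{lemma}\label{lem:dimension}
  Each pair $x^{r-1},x^r$ lies in a face of dimension at most $\Phi$.
\end{lemma}
\begin{proof}
  Let $F$ be the set of busy columns. Every other column has a unique
  topmost idle ancestor $w$, possibly the column itself. On $J_w$, both
  points agree with $p$ or both agree with $q$. Put all of $J_w$ into a set
  $J^p$ in the first case, and into a set $J^q$ otherwise. Then $F,J^p,J^q$
  partition the columns, and the loose columns of the step lie in
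  \[
    F\cup(N(p)\cap J^p)\cup(N(q)\cap J^q).
  \]
  Let $z\in\ker A$ be supported in this set, and write $z=z^F+z^p+z^q$
  accordingly. Consider the linear map that sends $z$ to $z^F$ together with
  the entries of $Az^p$ in the busy rows. Its target has dimension at most
  $\Phi$, so it suffices to show that the map is injective.

  Suppose that $z$ is sent to zero. Then $Az^p=-Az^q$. By~\eqref{eq:rows},
  an idle row has all its nonzero entries in $J^p$ or all of them in $J^q$.
  So $Az^p$ vanishes in the idle rows as well, and $Az^p=Az^q=0$. The sets
  $N(p)$ and $N(q)$ have nullity zero, since $p$ and $q$ are vertices. Hence
  $z^p=z^q=0$.
\end{proof}

The next bound is known, see~\cite{Chan,Kardos}. We include its short proof.

\begin{lemma}\label{lem:circuits}
  If $\tdD(A)\le h$, then every circuit of $A$ has at most $2^h$ nonzero
  entries.
\end{lemma}
\begin{proof}
  We use induction on $h$. If there are no rows, then every circuit has one
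  nonzero entry. A circuit with more entries uses only columns that meet one
  component of the dual graph, so we may assume that this graph is
  connected. Delete the root row of an optimal elimination tree, obtaining
  $A'$. The support of a circuit $z$ of $A$ has nullity one in $A$, and so
  nullity at most two in $A'$. Thus $z$ is a combination of at most two
  circuits of $A'$, each with at most $2^{h-1}$ nonzero entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
  By Lemma~\ref{lem:circuits}, an edge changes at most $2^h$ coordinates.
  This gives the lower bound.

  For the upper bound, consider a face of dimension at most $\Phi$. Its
  directions are spanned by at most $\Phi$ circuits, so at most $2^h\Phi$
  coordinates are not constant on it. Hence it has at most $2^{h+1}\Phi$
  facets, and by Proposition~\ref{prop:kk} its diameter is at most
  $D=(2^{h+1}\Phi)^{\log\Phi+2}$. Lemmas~\ref{lem:dimension}
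  and~\ref{lem:chain} now give
  \[
    \dist(p,q)\le\bigl(2(h+1)H(p,q)+1\bigr)\,D\le(2h+3)\,D\cdot H(p,q).
  \]
  Finally, $\log\Phi=O(h^2\log(2h))$, so $D=2^{O(h^4\log^2(2h))}$.
\end{proof}

\section{A $(2n)^{O(h^3)}$ bound for incidence treedepth}\label{sec:poly}

\begin{restated}[Theorem~\ref{thm:poly}, restated]
  The diameter of $P$ is at most $(2n)^{O(h^3)}$ if $\tdI(A)\le h$, and at
  most $(2n)^{O(h)}$ if $\tdP(A)\le h$.
\end{restated}

We prove a stronger statement, in which the right-hand side moves. A
\emph{system} $\Sys$ consists of a matrix $A$ with at most $n$ columns,
\emph{finite} bounds $l,u$, and an affine function $b(t)$. Its \emph{fibers}
are the polytopes
\[
  Q(t)=\{x: Ax=b(t),\ l\le x\le u\}.
\]
A \emph{walk} is a sequence of pairs $(t,x)$ with $x\in Q(t)$ and with $t$
nondecreasing. Its \emph{length} is its number of steps.

\begin{definition}
  A \emph{sweep} is a walk in which every point is a vertex of its fiber,
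  and every step from $(t,x)$ to $(t',x')$ is of one of two kinds:
  \begin{itemize}
  \item \emph{forward}: $t<t'$, and the loose columns of $x,x'$ have nullity
    zero;
  \item \emph{lateral}: $t=t'$, and the loose columns of $x,x'$ have nullity
    at most one.
  \end{itemize}
\end{definition}

So a lateral step stays on an edge of a fiber, and every intermediate point
of a forward step is a vertex of its own fiber.

\subsection{Systems with one level}

Call a matrix \emph{$(k,r)$-flat} if, after deleting at most $r$
\emph{linking rows}, its columns can be partitioned into blocks such that no
remaining row meets two blocks, and each block has nullity at most $k$ in
the remaining rows. Put
\[
  K(k,r)=2\bigl(6n(2n)^k+1\bigr)^{r+2}.
\]

\begin{lemma}\label{lem:flat}
  Let $A$ be $(k,r)$-flat, let $t_0\le t_1$, and let $p$ and $q$ be vertices
  of $Q(t_0)$ and $Q(t_1)$. Then there is a sweep from $(t_0,p)$ to
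  $(t_1,q)$ of length at most $K(k,r)$.
\end{lemma}
\begin{proof}
  By convexity, all fibers over $[t_0,t_1]$ are nonempty. Choose an
  objective $c$ that is maximized on $Q(t_0)$ only at $p$, and is orthogonal
  to no circuit of $A$. Choose an objective $c'$ that is maximized on
  $Q(t_1)$ only at $q$, and such that no $c_\tau=(1-\tau)c+\tau c'$ is
  orthogonal to two non-parallel circuits. Both choices are possible, since
  in each case we have to avoid finitely many hyperplanes within an open
  set.

  A \emph{pattern} is a set $E$ of equations of the form $x_j=l_j$ or
  $x_j=u_j$. We claim that there is a family of at most $M=K(k,r)/2$
  patterns with the following property.
  \begin{quote}
    For all $\tau\in[0,1]$ and $t\in[t_0,t_1]$, the family contains a
    pattern $E$ with $Q(t)\cap E\neq\emptyset$ such that, for every $t'$,
    the set $Q(t')\cap E$ is either empty or the optimal face of $c_\tau$ on
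    $Q(t')$.
  \end{quote}
  Let $C$ be the matrix of linking rows. For each block, list all
  \emph{basic choices}: a column basis of the block, together with a choice
  of the lower or the upper bound for each of the at most $k$ other columns.
  A block has at most $(2n)^k$ basic choices. For each of them, the basic
  solution is an affine function of $t$. Its reduced costs for the objective
  $c_\tau-C^{\mathsf T}\mu$ are affine functions of $(\tau,\mu)$. Take these
  reduced costs, and the differences between the basic solutions and the
  bounds, over all blocks and all basic choices. This is a list of
  $N\le3n(2n)^k$ affine functions of at most $r+2$ variables $(t,\tau,\mu)$.
  They realize at most $(2N+1)^{r+2}\le M$ sign vectors in $\{-,0,+\}^N$.

  Given $\tau$ and $t$, let $\mu$ be optimal Lagrange multipliers for the
  linking rows. In each block, take the first basic choice that is feasible
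  and whose reduced costs certify optimality for $c_\tau-C^{\mathsf T}\mu$.
  Let $E$ fix every column with a nonzero reduced cost at its chosen bound.
  This pattern depends only on the sign vector. The reduced costs of all
  blocks form a vector that differs from $c_\tau$ by an element of the row
  space of $A$. Over the box $l\le x\le u$, this vector is maximized exactly
  on $E$. So $Q(t')\cap E$ is the optimal face of $c_\tau$ on $Q(t')$
  whenever it is nonempty. It is nonempty for $t'=t$, by linear programming
  duality. This proves the claim.

  The objective $c$ has a unique maximizer $x(t)$ on each fiber, since it is
  not constant on any edge. Take a pattern $E$ that is used for $\tau=0$.
  The set $\{(t,x): t\in[t_0,t_1],\ x\in Q(t)\cap E\}$ is compact and
  convex, and it is contained in the graph of $x(\cdot)$. So it is a segment
  or a point. Thus at most $M$ segments cover this graph, and at most $M$
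  forward steps lead from $(t_0,p)$ to $(t_1,x(t_1))$.

  By the choice of $c'$, the optimal faces of the objectives $c_\tau$ on
  $Q(t_1)$ are vertices and edges. As $\tau$ runs from $0$ to $1$, they form
  a path from $x(t_1)$ to $q$. Different edges have different patterns, so
  at most $M$ lateral steps complete the sweep.
\end{proof}

\begin{lemma}\label{lem:release}
  Consider a walk of length $T$ between two vertices of fibers. Suppose
  that, for each step, the submatrix of $A$ formed by the loose columns is
  $(k,r)$-flat. Then there is a sweep with the same endpoints and of length
  at most $T\cdot K(k,r)$.
\end{lemma}
\begin{proof}
  For each point $(t,x)$ of the walk, choose a vertex $\bar x$ of the
  smallest face of $Q(t)$ containing $x$. This does not change the two
  endpoints. Consider a step from $(t,x)$ to $(t',x')$. Every column that is
  not loose is at the same bound in $x$ and $x'$, and hence also in $\bar x$
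  and $\bar x'$. Fix these columns at their bounds and move them to the
  right-hand side. The resulting system has a $(k,r)$-flat matrix, and its
  fibers are faces of the fibers of $\Sys$. Lemma~\ref{lem:flat} gives a
  sweep in it from $(t,\bar x)$ to $(t',\bar x')$, which is also a sweep of
  $\Sys$. Concatenate these sweeps.
\end{proof}

\subsection{The recursion}

\begin{lemma}\label{lem:recursion}
  Let $R$ be a set of rows of $A$ whose deletion leaves an incidence graph
  of treedepth at most $e$. Let $\rho\ge\max(1,|R|+e)$ and
  $K=K(\rho+1,\rho)$. For all vertices $p$ of $Q(0)$ and $q$ of $Q(1)$,
  there is a sweep from $(0,p)$ to $(1,q)$ of length at most $(nK^2)^e$.
\end{lemma}
\begin{proof}
  We use induction on $e$. If there are no columns, in particular if $e=0$,
  then one forward step suffices. Otherwise delete $R$ from the incidence
  graph, and let $\Gamma_1,\dots,\Gamma_m$, with $m\le n$, be the components
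  that contain a column. The other components are zero rows and can be
  ignored.

  Define a system $\Sys_i$ on the columns of $\Gamma_i$ as follows. It keeps
  the rows of $\Gamma_i$, with their right-hand sides. It also has the
  restriction of each row of $R$ to these columns. The right-hand side of
  such a row at time $t$ is its value at the restriction of $(1-t)p+tq$. The
  restrictions $p_i,q_i$ of $p,q$ are vertices of the fibers of $\Sys_i$ at
  times $0$ and $1$, because a kernel vector of $\Sys_i$, extended by zeros,
  lies in $\ker A$.

  We first show that $\Sys_i$ has a sweep from $(0,p_i)$ to $(1,q_i)$ of
  length at most $K(nK^2)^{e-1}$. Take the root of an elimination tree of
  $\Gamma_i$ of depth at most $e$. If the root is a row, add it to $R$ and
  apply the induction hypothesis. If the root is a column $j$, substitute
  $x_j=(1-t)p_j+tq_j$ and move this column to the right-hand side. The
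  induction hypothesis gives a sweep of the resulting system. With the
  coordinate $x_j$ restored, this sweep is a walk of $\Sys_i$ in which the
  loose columns of every step have nullity at most two. They form a
  $(2,0)$-flat matrix, so Lemma~\ref{lem:release} applies.

  Now we merge the $m$ sweeps. At the current time, perform all pending
  lateral steps, one at a time. Then advance all components together, until
  the next time at which one of them completes a forward step. Repeat this
  until all sweeps are finished. The contributions to the rows of $R$ add up
  to the correct value at every time, so the result is a walk of $\Sys$ from
  $(0,p)$ to $(1,q)$. Each of its steps completes a step of some component,
  so its length is at most $nK(nK^2)^{e-1}$.

  In each step of this walk, the loose columns in $\Gamma_i$ have nullity at
  most one in the matrix of $\Sys_i$. So they have nullity at most $|R|+1$
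  in the rows of $\Gamma_i$ alone. The loose columns of the whole step
  therefore form an $(|R|+1,|R|)$-flat matrix. Another application of
  Lemma~\ref{lem:release} gives a sweep of length at most $(nK^2)^e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
  Let $p,q$ be vertices of $P$. We first make $P$ bounded. The linear
  function
  \[
    w(x)=\sum_{j:\ l_j>-\infty}x_j-\sum_{j:\ u_j<\infty}x_j
  \]
  is positive on every nonzero recession direction of $P$, because $P$ is
  pointed. Add a column $\sigma\ge0$ and a row $w(x)+\sigma=W$, where
  $W>\max(w(p),w(q))$. We get a polytope $\widehat P$ with $n+1$ columns in
  which $p$ and $q$ are still vertices. Replace all infinite bounds by
  finite ones that are never attained on $\widehat P$.

  View $\widehat P$ as a system with a constant right-hand side, and apply
  Lemma~\ref{lem:recursion} with $R$ consisting of the new row, $e=h$ and
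  $\rho=h+1$. In such a system a forward step does not change $x$. So we get
  an edge path of $\widehat P$ from $p$ to $q$ of length
  \[
    \bigl((2n)^{O(h^2)}\bigr)^h=(2n)^{O(h^3)}.
  \]
  Only one row was added, so each edge of $\widehat P$ lies in a face of $P$
  of dimension at most two. Such a face has at most $2n$ edges.
  Lemma~\ref{lem:chain} completes the proof of the first statement.

  If $\tdP(A)\le h$, take an elimination forest of the primal graph, and
  attach every row as a leaf below its deepest nonzero column. This is an
  elimination forest of the incidence graph of depth at most $h+1$. In the
  recursion of Lemma~\ref{lem:recursion}, the root of a component that
  contains a column is then always a column. So $R$ never grows beyond the
  one new row, and we may use $K=K(2,1)=(2n)^{O(1)}$ throughout. The
  resulting bound is $(2n)^{O(h)}$.
\end{proof}

\section{A monotone Steinitz lemma}\label{sec:steinitz}

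\begin{restatedlemma}[Lemma~\ref{lem:steinitz}, restated]
  If $v_1,\dots,v_m\in\R^s$ sum to zero, then there are points
  $\mathbf 0=\alpha^0\le\dots\le\alpha^T=\mathbf 1$ of $[0,1]^m$, with
  $T\le m$, such that $\sum_i\alpha^r_iv_i=0$ for every $r$ and at most
  $\varphi(s)=131\,s^2(16s^2)^{2s}$ indices are involved in each step.
\end{restatedlemma}

\subsection{Overview of the construction}

We maintain a point $\alpha$ with $\sum_i\alpha_iv_i=0$. An index $i$ is
\emph{finished} if $\alpha_i=1$, and \emph{open} if $0<\alpha_i<1$. Every
step will finish at least one index, which gives $T\le m$. We first finish
the indices with $v_i=0$, one at a time. From then on, let $I$ be the set of
unfinished indices. The \emph{remainders} $w_i=(1-\alpha_i)v_i$, for
$i\in I$, are nonzero and sum to zero. Put
\[
  \kappa=(16s^2)^s,\qquad \eta=\frac1{128\,s\kappa^2},\qquad
  L=128\,s^2\kappa^2+\kappa .
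\]
The construction runs in phases of two types, until $I$ is empty.

If fewer than $L$ indices are open, we make a \emph{greedy phase}, which is
a single step. The origin lies in the convex hull of $\{v_i:i\in I\}$. By
Carath\'eodory's theorem, at most $s+1$ of these vectors have a positive
linear dependence. We increase $\alpha$ along it until some index is
finished. This step involves at most $L+s$ indices, and at most $L+s$ are
open afterwards.

Otherwise we make a \emph{closing phase}, as provided by the next lemma.

\begin{lemma}\label{lem:closing}
  Suppose that $\ell\ge L$ indices are open. Then there is a nonempty
  sequence of monotone steps that preserve $\sum_i\alpha_iv_i=0$, such that
  each step finishes an index and involves at most $\ell+\kappa$ indices,
  and at most $\ell$ indices are open at the end.
\end{lemma}

It follows that at most $L+s$ indices are open between phases. So no step
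involves more than $L+s+\kappa\le131s^2\kappa^2=\varphi(s)$ indices, and
Lemma~\ref{lem:steinitz} follows. It remains to prove
Lemma~\ref{lem:closing}. Below, $I$ and the $w_i$ refer to the start of the
phase.

\subsection{Choosing coordinates}

Let $Z=\sum_{i\in I}[-w_i,w_i]$, and let $d\le s$ be the dimension of its
linear span. Choose $d$ points of $Z$ whose determinant has the largest
absolute value, and use them as the basis of this span. This is the
classical construction of an Auerbach basis. All norms and inner products
below refer to these coordinates. By Cramer's rule, $Z\subseteq[-1,1]^d$,
and by symmetry $Z$ contains all the vectors $\pm e_a$. Since
$\max_{z\in Z}y\cdot z=\sum_{i\in I}|y\cdot w_i|$, the first property gives
\begin{equation}\label{eq:total}
  \sum_{i\in I}\|w_i\|_1\le s .
\end{equation}
The second property gives $\sum_i|y\cdot w_i|\ge\|y\|_\infty$ for every $y$.
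As the $w_i$ sum to zero, we obtain
\begin{equation}\label{eq:spread}
  \sum_{i\in I}\max(y\cdot w_i,\,0)\ge\tfrac12
  \qquad\text{whenever }\|y\|_\infty=1 .
\end{equation}
We call $\|w_i\|_1$ the \emph{mass} of $i$, and $\hat w_i=w_i/\|w_i\|_1$ its
\emph{direction}.

By~\eqref{eq:total}, at most $s/\eta=L-\kappa$ indices have mass above
$\eta$. So we can fix a set $D$ of $\kappa$ open indices, each of mass at
most $\eta$. These are the indices that we will finish.

\subsection{Heavy classes}

Cut $[-1,1]^d$ into at most $\kappa$ cubes of side $1/(8s^2)$. Each cube has
$\ell_1$-diameter at most $1/(8s)$. Partition $I\setminus D$ into
\emph{classes} according to the cube containing the direction, breaking ties
arbitrarily. A class is \emph{heavy} if its total mass is at least
$1/(8\kappa)$.

\begin{claim}\label{cl:surround}
  Choose one index from each heavy class, arbitrarily. The convex hull of
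  their directions contains every vector $z$ with $\|z\|_1\le1/(8s)$.
\end{claim}
\begin{proof}
  Let $\|y\|_\infty=1$, and consider the sum in~\eqref{eq:spread}. An index
  contributes at most its mass. So $D$ contributes at most
  $\kappa\eta\le1/128$, and the classes that are not heavy contribute at
  most $1/8$ in total. By~\eqref{eq:total}, the indices with
  $y\cdot\hat w_i\le1/(4s)$ contribute at most $1/4$. These three amounts
  sum to less than $1/2$. Hence some index $i$ of a heavy class has
  $y\cdot\hat w_i>1/(4s)$. The index $j$ chosen from that class satisfies
  \[
    y\cdot\hat w_j>\frac1{4s}-\frac1{8s}=\frac1{8s}\ge y\cdot z .
  \]
  So no hyperplane separates $z$ from the convex hull.
\end{proof}

\subsection{The closing phase}

\begin{proof}[Proof of Lemma~\ref{lem:closing}]
  To \emph{consume} mass $\theta$ from an index $j$ is to increase
  $\alpha_j$ by $\theta/\|v_j\|_1$. This adds $\theta\hat w_j$ to
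  $\sum_i\alpha_iv_i$. The index is finished once its whole mass has been
  consumed.

  In each heavy class we keep one unfinished index as its \emph{head}, and
  we replace the head only after it has been finished. While some $i\in D$
  is unfinished, we make the following step. By Claim~\ref{cl:surround}, we
  can write
  \[
    -\hat w_i=\sum_{\text{heads }j}\lambda_j\hat w_j,
    \qquad\lambda_j\ge0,\qquad\sum_j\lambda_j=8s .
  \]
  Consume mass $\theta$ from $i$ and mass $\theta\lambda_j$ from each head
  $j$, with $\theta$ as large as possible. The step preserves
  $\sum_i\alpha_iv_i=0$, and it finishes $i$ or a head.

  At any point of the phase, the total mass consumed from heads is at most
  $8s$ times the mass of $D$. So it is at most
  \[
    8s\kappa\eta=\frac1{16\kappa}<\frac1{8\kappa}.
  \]
  Hence no heavy class is ever exhausted, and a new head is always
  available. Every step finishes an index, so the phase ends, and all of $D$
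  is then finished.

  An index involved in a step was open at the start of the phase or is a
  current head. There are at most $\ell+\kappa$ such indices. At the end,
  the $\kappa$ indices of $D$ are no longer open, and the only newly opened
  indices that are still unfinished are heads. So at most
  $\ell-\kappa+\kappa=\ell$ indices are open.
\end{proof}

\end{document}
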